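\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large regulators and odd class number]{Large regulators of the real quadratic fields $\Q\left(\sqrt{pq}\right)$ with odd class number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that infinitely many real quadratic fields with odd class number have regulator $\gg(\log d)^{5/2}/\log\log d$, where $d$ is the discriminant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Q(\sqrt d)$ be a real quadratic field with discriminant $d$, class number $h(d)$ and regulator $R(d)$. Gauss's conjecture asserts that $h(d)=1$ infinitely often. Such fields have to meet two requirements at once. By genus theory $d$ has at most two prime factors, and by Siegel's theorem $R(d)=d^{1/2+o(1)}$. In this paper we ask how large the regulator can be proved to be when the first requirement is kept.

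For fields with an explicit small unit the class number one problem is well understood. Bir\'o \cite{biro} proved Yokoi's conjecture, and Bir\'o and Lapkova \cite{BL} settled the family $d=(an)^2+4a$. The recent exclusion of Siegel zeros, for which see \cite{granville}, makes all problems of this kind effective. Gauss's conjecture lies at the opposite end, among the fields with large units.

There the best published result that we know of is due to Yamamoto \cite{yam}. He observed that $s$ fixed primes which split into principal ideals force $R(d)\gg(\log d)^{s+1}$, and he found an exponentially sparse family with $s=2$. His construction gives no control over the number of prime factors of $d$, so it does not produce odd class numbers. The typical size of the fundamental unit was studied by Hooley \cite{hooley}. Recently Diao \cite{diao} used an approximate determinant method to show that the fundamental solution of Pell's equation almost always exceeds any fixed power of $d$, and that
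$$\sum_{d\le X}h(d)\ll \frac{X^{3/2}\sqrt{\log\log X}}{(\log X)^{3/2}}.$$

We consider $d=pq$ for nearby primes $p\equiv q\equiv3\pmod 4$. If $q=p+4$, this is the case $n=1$ of \cite{BL}, and $R(d)\le\log d$. For a larger fixed gap, Yamamoto's observation gives $R(d)\gg(\log d)^2$. Our main result goes beyond this.

\begin{thm}\label{thm:1}
There is an absolute constant $c>0$ such that infinitely many real quadratic fields $\Q(\sqrt d)$ have odd class number and
$$R(d)>c\,\frac{(\log d)^{5/2}}{\log\log d}.$$
One can take $d=pq$ with primes $p\equiv q\equiv 3\pmod 4$ and $q-p$ bounded.
\end{thm}

Nearly the same bound holds for almost every pair of nearby primes.

\begin{thm}\label{thm:2}
Let $A\ge2$ and let $T$ be large in terms of $A$. Consider the pairs of primes $T\le p<q\le 2T$ with $p\equiv q\equiv3\pmod 4$ and $4<q-p\le(\log T)^A$. There are $\gg T/\log T$ such pairs, and all but at most $T/(\log T)^A$ of them satisfy
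$$R(pq)\gg_A\frac{(\log T)^{5/2}}{(\log\log T)^2}.$$
\end{thm}

These results fall far short of Gauss's conjecture, which needs a power of $d$ in place of a power of $\log d$. The exponent is also smaller than Yamamoto's exponent $3$ for fields with no condition on the class number.

\section{Notations and structure of the paper}

For a non-square $d>0$ with $d\equiv0,1\pmod 4$ we write $\eps_d>1$ for the fundamental unit of the quadratic order of discriminant $d$, and $R(d)=\log\eps_d$. The conjugate of $\beta\in\Q(\sqrt d)$ is $\overline\beta$. The letter $\ell$ always stands for a prime, and $v_\ell$ is the valuation of $\overline{\Q}_\ell$ with $v_\ell(\ell)=1$. Implied constants are absolute unless a dependence is shown.

In \S\ref{sec:maynard} we quote the results that supply our discriminants, and we bring them to the form $t^2-4k$. In \S\ref{sec:special} we turn the fundamental unit into a very good $k$-adic rational approximation, and we compare these approximations for different $t$ by means of a determinant. The first step rests on Yamamoto's idea of using an element of small norm. The second belongs to the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB}, which Diao \cite{diao} applied to Pell's equation. In \S\ref{sec:values} we prove a lemma on polynomials, needed when all the determinants vanish. The theorems are proved in \S\ref{sec:proof}. No computer calculations are used.

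\section{Maynard's Theorem}\label{sec:maynard}

A set of distinct linear forms with positive integer coefficients is \textit{admissible} if their product has no fixed prime divisor. The next statement is the case of Theorem 3.1 of \cite{maynard} in which the forms are fixed and one works with all integers and all primes. The hypothesis of that theorem then follows from the Bombieri--Vinogradov theorem.

\begin{thm}[Maynard \cite{maynard}]\label{thm:maynard}
There is an integer $r$ with the following property. Let $L_1,\dots,L_r$ be a fixed admissible set of linear forms. For large $X$, the number of integers $X\le n<2X$ for which at least two of the $L_i(n)$ are prime is $\gg X/(\log X)^r$.
\end{thm}

\begin{cla}\label{cla:shape}
Let $p\equiv q\equiv3\pmod4$ be primes with $4<q-p<p$. Put $t=(p+q)/2$ and $k=(q-p)^2/16$. Then $k\ge4$ is an integer, $(t,k)=1$, and $pq=t^2-4k$ is the discriminant of a field with odd class number.
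\end{cla}

\begin{proof}
A prime factor of $k$ divides $(q-p)/2=t-p$ and is smaller than $p$, so it does not divide $t$. The number $pq$ is square-free and congruent to $1$ modulo $4$. That $h(pq)$ is odd is a classical consequence of genus theory.
\end{proof}

\section{The Units of Our Special Discriminant}\label{sec:special}

In this section $T$ is large and $k$ is an integer with $2\le k\le T^{1/10}$. We call an integer $t$ \textit{suitable} if $T\le t\le2T$ and $(t,k)=1$. For such $t$ put
$$d=t^2-4k,\qquad \gamma=\frac{t+\sqrt d}{2}.$$
Then $t-1<\sqrt d<\gamma<t$ and $\gamma\overline\gamma=k$, and $\Z[\gamma]$ is the order of discriminant $d$.

Let $\ell\mid k$. By Hensel's lemma the polynomial $X^2-tX+k$ has a root $\alpha_\ell(t)\in\ell\Z_\ell$, and its other root is a unit of $\Z_\ell$. Hence $v_\ell(\alpha_\ell(t))=v_\ell(k)$. The two roots give two embeddings of $\Q(\gamma)$ into $\Q_\ell$, and both send $\eps_d$ to a unit.

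\begin{lem}\label{lem:vector}
For a suitable $t$ let $m$ be the least integer with $(\gamma/\overline\gamma)^m\ge\eps_d^2$, and define integers $x,y$ by
\begin{equation}\label{eq:eta}
x+y\gamma=\gamma^m\eps_d^{-1}.
\end{equation}
Then $1\le m\le 1+2R(d)/\log T$, $(x,y)=1$, $y\ne0$, and
\begin{gather}
x^2+txy+ky^2=\pm k^m,\label{eq:norm}\\
x+y\,\alpha_\ell(t)\in k^m\Z_\ell\quad\text{for every }\ell\mid k.\label{eq:cong}
\end{gather}
Moreover, there is an integer $j$ with $1\le 2^j\le 2T$ such that
\begin{equation}\label{eq:size}
|x|\le \frac{4k^{m/2}}{2^{j}},\qquad |y|\le\frac{2^{j+3}k^{m/2}}{T}.
\end{equation}
\end{lem}

\begin{proof}
Put $\kappa=\gamma/\overline\gamma=\gamma^2/k$. We have $T\le\kappa\le4T^2$, which gives the bounds for $m$. Let $\eta=x+y\gamma$. Taking the norm of \eqref{eq:eta} we get \eqref{eq:norm}, and the embedding $\gamma\mapsto\alpha_\ell(t)$ gives \eqref{eq:cong}. A common prime factor $\ell$ of $x$ and $y$ would divide $k$. This is impossible, because the other embedding sends $\eta$ to an $\ell$-adic unit. If $y=0$, then $x=\pm1$, contrary to \eqref{eq:norm}.

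Let $\rho=|\eta/\overline\eta|=\kappa^m\eps_d^{-2}$. Then $1\le\rho<\kappa$, $|\eta|=k^{m/2}\rho^{1/2}$ and $|\overline\eta|=k^{m/2}\rho^{-1/2}$. In particular $|\overline\eta|\le|\eta|$ and $|\overline\gamma\eta|\le|\gamma\overline\eta|$. Therefore
$$|x|=\frac{|\gamma\overline\eta-\overline\gamma\eta|}{\sqrt d}\le 4|\overline\eta|,\qquad |y|=\frac{|\eta-\overline\eta|}{\sqrt d}\le\frac{4|\eta|}{T}.$$
It remains to choose $j$ with $2^j\le\rho^{1/2}<2^{j+1}$.
\end{proof}

We call $(m,j)$ the \textit{type} of $t$. We now let $t$ run through a progression
$$t=t_0+Qu,\qquad Q=k^b,\quad b\ge1,\quad (t_0,k)=1,$$
and we write $x_u,y_u$ for the integers that Lemma \ref{lem:vector} attaches to $t$.

\begin{lem}\label{lem:det}
Let $u_1,\dots,u_{2I}$ be integers in $[0,H)$ such that all the numbers $t_0+Qu_i$ are suitable and have the same type $(m,j)$. Let $\Delta$ be the determinant whose rows are
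\begin{equation}\label{eq:row}
\left(x_u,\;x_uu,\;\dots,\;x_uu^{I-1},\;y_u,\;y_uu,\;\dots,\;y_uu^{I-1}\right)
\end{equation}
for $u=u_1,\dots,u_{2I}$. Then $\Delta=0$, provided that
\begin{equation}\label{eq:cond}
\log(128I^2)+I\log H+\frac{(m\log k)^2}{2I\log Q}<\log T.
\end{equation}
\end{lem}

\begin{proof}
The product of the two bounds in \eqref{eq:size} is $32k^m/T$. Expanding the determinant we obtain
\begin{equation}\label{eq:upper}
|\Delta|\le(2I)^{2I}H^{I^2}\left(\frac{32k^m}{T}\right)^{I}.
\end{equation}

Let $\ell\mid k$. We apply Hensel's lemma to $X^2-(t_0+z)X+k$ over the complete local ring $\Z_\ell[[z]]$ and then put $z=Qu$. This gives coefficients $c_s\in\Z_\ell$, independent of $u$, with
$$\alpha_\ell(t_0+Qu)=\sum_{s\ge0}c_sQ^su^s.$$
For each $0\le i<I$, add to the column $(x_uu^i)$ the columns $(y_uu^{i+s})$ multiplied by $c_sQ^s$, for $0\le s<I-i$. This does not change $\Delta$, and the new entries are
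$$u^i\bigl(x_u+y_u\alpha_\ell(t_0+Qu)\bigr)-y_uu^i\sum_{s\ge I-i}c_sQ^su^s.$$
By \eqref{eq:cong} they lie in $k^{\min(m,\,b(I-i))}\Z_\ell$. Since this holds for every $\ell\mid k$, the integer $\Delta$ is divisible by $k^E$, where
$$E=\sum_{s=1}^{I}\min(m,bs)\ge mI-\sum_{s\ge1}\max(m-bs,0)\ge mI-\frac{m^2}{2b}.$$
From \eqref{eq:upper} and \eqref{eq:cond} we get $|\Delta|<k^E$. Hence $\Delta=0$.
\end{proof}

If many such determinants vanish, then $x_u/y_u$ is a rational function of $u$. The next lemma restricts this function.

\begin{lem}\label{lem:nonconst}
Let $A,B\in\Z[U]$. Suppose that for some suitable $t=t_0+Qu$ and some integer $g\neq0$ we have $A(u)=gy_u$ and $B(u)=-gx_u$. Then the polynomial
\begin{equation}\label{eq:N}
N=B^2-(t_0+QU)AB+kA^2
\end{equation}
satisfies $N(u)=\pm g^2k^m$ and is not constant.
\end{lem}

\begin{proof}
The value of $N(u)$ comes from \eqref{eq:norm}. Substitute $U=(z+k/z-t_0)/Q$ and consider the Laurent polynomial $F(z)=-B+Az\in\Q[z,z^{-1}]$. We have $F(z)F(k/z)=N$.

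If $N$ is constant, then it is nonzero, and so $F$ is a unit of $\Q[z,z^{-1}]$. Thus $F=c'z^n$ with $c'\in\Q^{\times}$ and $n\in\Z$. At $z=\gamma$ we have $U=u$, so \eqref{eq:eta} gives $g\gamma^m\eps_d^{-1}=c'\gamma^n$. Hence $\gamma^{m-n}\eps_d^{-1}$ is rational. For $\ell\mid k$, its images under the two embeddings into $\Q_\ell$ have valuations $(m-n)v_\ell(k)$ and $0$. These must agree, so $m=n$. But then $\eps_d$ is rational, which is absurd.
\end{proof}

\section{Polynomial Values Dividing a Fixed Integer}\label{sec:values}

In our application the degree of $N$ may be much larger than the logarithm of the range of $u$. The following lemma allows for this.

\begin{lem}\label{lem:values}
There is an absolute constant $C_0\ge1$ with the following property. Let $\mu\ge3$, let $H$ and $Z$ be positive integers with $\log Z\le\mu$, and let $N\in\Z[U]$ satisfy $1\le\deg N\le\mu$. If $N(u)$ divides $Z$ for at least $H/\mu$ integers $u\in[0,H)$, then
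$$\log H\le C_0(\log\mu)^2.$$
\end{lem}

\begin{proof}
We may assume that $N$ is primitive. Let $n=\deg N$, $w=\mu^3$ and $r=\lceil\log\mu\rceil\ge2$. If $H<w^r$ we are done, so suppose that $H\ge w^r\ge\mu^6$.

From the integers in question we discard those at distance less than $1$ from a complex root of $N$. There are at most $2\mu$ of them. The remaining set $\Uc$ has $M\ge H/(2\mu)\ge8$ elements. For each complex root, at least $M/2$ elements of $\Uc$ are at distance at least $M/8$ from it. Therefore
\begin{equation}\label{eq:lower}
\sum_{u\in\Uc}\log|N(u)|\ge\frac{nM}{2}\log\frac M8.
\end{equation}

For $\ell\mid Z$ let $\theta_{\ell,1},\dots,\theta_{\ell,n}$ be the roots of $N$ in $\overline\Q_\ell$, in any order, and write $v_\ell^+=\max(v_\ell,0)$. As $N$ is primitive, Gauss's lemma gives
$$v_\ell(N(u))=\sum_{i=1}^n v_\ell^+(u-\theta_{\ell,i})$$
for $u\in\Uc$. In particular each term on the right is at most $v_\ell(Z)$. By \eqref{eq:lower} there is an index $i$ with
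\begin{equation}\label{eq:oneroot}
\frac M2\log\frac M8\le\sum_{\ell\mid Z}\sum_{u\in\Uc}v_\ell^+(u-\theta_{\ell,i})\log\ell.
\end{equation}
For each $\ell\mid Z$ choose $u_\ell\in\Uc$ at which $v_\ell^+(u-\theta_{\ell,i})$ is largest. The terms with $u=u_\ell$ contribute at most $\log Z\le M$ to \eqref{eq:oneroot}. For the other $u$ the ultrametric inequality gives
$$v_\ell^+(u-\theta_{\ell,i})\le v_\ell(u-u_\ell)=\#\{s\ge1:\ \ell^s\mid u-u_\ell\}.$$
At most $H/\ell^s$ integers $u\ne u_\ell$ in $[0,H)$ satisfy $\ell^s\mid u-u_\ell$. So the prime powers $\ell^s>w$ contribute at most $(2H/w)\log Z\le 2M$. It follows that
\begin{equation}\label{eq:f}
\frac12\log\frac M8\le3+\frac1M\sum_{u\in\Uc}f(u),\qquad
f(u)=\sum_{\ell\mid Z}\ \sum_{\substack{s\ge1,\ \ell^s\le w\\ \ell^s\mid u-u_\ell}}\log\ell.
\end{equation}

The function $f$ is periodic. Let $\E$ denote the mean over a period, and put $\sigma=1/\log w$. For $\ell^s\le w$ we have $\ell^{s\sigma}-\ell^{(s-1)\sigma}\le e\sigma\log\ell$. By the Chinese remainder theorem and Mertens's estimate,
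$$\E\, e^{\sigma f}=\prod_{\ell\mid Z}\Bigl(1+\sum_{\ell^s\le w}\frac{\ell^{s\sigma}-\ell^{(s-1)\sigma}}{\ell^s}\Bigr)\le\exp\Bigl(e\sigma\sum_{h\le w}\frac{\Lambda(h)}{h}\Bigr)\ll1.$$
Hence $\E f^r\ll r!\,(\log w)^r$.

The function $f^r$ is a nonnegative combination of indicator functions of residue classes with moduli at most $w^r\le H$. So its mean over $[0,H)$ is at most $2\,\E f^r$. By H\"older's inequality,
$$\frac1M\sum_{u\in\Uc}f(u)\le\Bigl(\frac{2H}{M}\,\E f^r\Bigr)^{1/r}\ll\mu^{1/r}\,r\log w\ll(\log\mu)^2.$$
Together with \eqref{eq:f} and $H\le2\mu M$, this proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

Pairs of nearby primes form a sparse set, so we need a bound for the regulator with a small exceptional set.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0>0$ such that the following holds for all large $T$. Let $k$ be an integer with $2\le k\le T^{1/10}$, and let $\log T\le\lambda\le\exp((\log T)^{1/4})$. Then at most $T/\lambda$ integers $t\in[T,2T]$ with $(t,k)=1$ satisfy
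\begin{equation}\label{eq:small}
R(t^2-4k)\le\frac{c_0(\log T)^{5/2}}{\log k\,\log\lambda}.
\end{equation}
\end{thm}

\begin{proof}
With $C_0$ from Lemma \ref{lem:values}, put $c_0=(130\sqrt{C_0})^{-1}$ and
$$\Lc=\log T,\qquad \mu=\lambda^6,\qquad H=\left\lceil\exp\bigl(2C_0(\log\mu)^2\bigr)\right\rceil,\qquad I=\left\lfloor\frac{\Lc}{4\log H}\right\rfloor.$$
Then $\log H\le73C_0(\log\lambda)^2\ll\Lc^{1/2}$, so for large $T$ we have
$$\frac{\Lc}{8\log H}\le I\le\frac\Lc2.$$
Choose $Q=k^b$ with $T^{1/3}\le Q\le T^{1/2}$.

Suppose that more than $T/\lambda$ suitable integers satisfy \eqref{eq:small}. For each of them Lemma \ref{lem:vector} gives
\begin{equation}\label{eq:m}
m\log k\le\frac{2c_0\Lc^{3/2}}{\log\lambda}+\log k\le\frac{3c_0\Lc^{3/2}}{\log\lambda}.
\end{equation}
Since also $2^j\le2T$, at most $\Lc^3$ types occur. As $QH\le T$, the integers in $[T,2T]$ can be covered by at most $3T/H$ progressions $\{t_0+Qu:0\le u<H\}$. Hence there are one such progression and a set $\Uc\subset[0,H)$ of integers with
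$$\#\Uc\ge\frac{H}{3\lambda\Lc^3}\ge\frac H{\lambda^5}$$
such that all the numbers $t_0+Qu$, $u\in\Uc$, are suitable and have the same type $(m,j)$, where $m$ satisfies \eqref{eq:m}. Note that $(t_0,k)=1$, because $k\mid Q$.

We check \eqref{eq:cond}. We have $\log(128I^2)=o(\Lc)$ and $I\log H\le\Lc/4$. By \eqref{eq:m},
$$\frac{(m\log k)^2}{2I\log Q}\le108\,c_0^2\,\frac{\log H}{(\log\lambda)^2}\,\Lc\le\frac{108\cdot73}{130^2}\,\Lc<\frac\Lc2.$$
So Lemma \ref{lem:det} applies to any $2I$ elements of $\Uc$. The matrix with the rows \eqref{eq:row}, $u\in\Uc$, therefore has rank less than $2I$.

By \eqref{eq:size} and \eqref{eq:m}, the entries of this matrix are at most $\exp(2\Lc^{3/2})$ in absolute value. Its minors are thus at most $\exp(\Lc^3)$ in absolute value. By Cramer's rule there are $A_0,B_0\in\Z[U]$, not both zero, of degree less than $I$ and with coefficients bounded by $\exp(\Lc^3)$, such that
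$$A_0(u)x_u+B_0(u)y_u=0\qquad(u\in\Uc).$$
Here $A_0\neq0$, since $y_u\ne0$ and $\#\Uc\ge I$.

Divide $A_0$ and $B_0$ by their greatest common divisor in $\Z[U]$, and call the quotients $A$ and $B$. By Mignotte's bound for the factors of a polynomial, their coefficients are bounded by $2^I\sqrt I\exp(\Lc^3)\le\exp(2\Lc^3)$. The ideal $(A,B)$ of $\Z[U]$ contains an integer $Z_0\ne0$ with
$$\log|Z_0|\le3\Lc^4.$$
Indeed, if $A$ or $B$ is a nonzero constant we take that constant. Otherwise both have positive degree, and we take their resultant.

Remove from $\Uc$ the zeros of the common divisor, of which there are fewer than $I$. At least $H/\mu$ elements remain, and they satisfy $A(u)x_u+B(u)y_u=0$. Since $(x_u,y_u)=1$, we have
$$A(u)=g_uy_u,\qquad B(u)=-g_ux_u$$
with an integer $g_u$. This integer divides $Z_0$, and in particular it is nonzero.

By Lemma \ref{lem:nonconst}, the polynomial $N$ of \eqref{eq:N} is not constant, and $N(u)=\pm g_u^2k^m$ divides $Z=Z_0^2k^m$ for all the remaining $u$. We have $\deg N\le2I\le\mu$ and $\log Z\le7\Lc^4\le\mu$. Lemma \ref{lem:values} now gives $\log H\le C_0(\log\mu)^2$, which contradicts the choice of $H$.
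\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $r$ be as in Theorem \ref{thm:maynard} and consider
$$L_i(n)=8n+3+8\,r!\,i\qquad(1\le i\le r).$$
These forms are admissible. They are always odd, they coincide modulo every odd prime $\ell\le r$, and they have at most $r$ zeros in total modulo every larger prime.

Let $X$ be large. There are only boundedly many differences $L_i-L_{i'}$. So by Theorem \ref{thm:maynard} there are $T\in\{8X,16X\}$ and a bounded positive multiple $g$ of $8$ with the following property: for $\gg T/(\log T)^r$ primes $p\equiv3\pmod 8$, the number $q=p+g$ is prime and $t=p+g/2$ lies in $[T,2T]$. By Claim \ref{cla:shape} we have $pq=t^2-4k$ with $k=g^2/16$ and $(t,k)=1$, and $h(pq)$ is odd.

Apply Theorem \ref{thm:main} with $\lambda=(\log T)^{r+1}$. For large $X$ its exceptional set cannot contain all these values of $t$. Since $k$ and $r$ are bounded, one of them gives
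$$R(pq)\gg\frac{(\log T)^{5/2}}{\log\log T}.$$
We have $pq\asymp T^2$, and letting $X$ tend to infinity proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
There are $\gg T/\log T$ primes congruent to $3$ modulo $8$ in $[T,2T]$. At most $T/(\log T)^2$ of the gaps between consecutive ones exceed $(\log T)^2$. This gives the lower bound for the number of pairs.

For each multiple $g$ of $4$ with $8\le g\le(\log T)^A$, apply Claim \ref{cla:shape} and Theorem \ref{thm:main} with $k=g^2/16$ and $\lambda=(\log T)^{2A}$. Altogether at most $T/(\log T)^A$ pairs are exceptional. As $\log k\,\log\lambda\le4A^2(\log\log T)^2$, the other pairs satisfy the stated bound.
\end{proof}

\end{document}
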